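\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf P}
\def\GG{\mathbf G}
\def\CC{\mathbb C}
\def\OO{\mathcal O}
\def\cU{\mathcal U}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\fD{\mathfrak D}
\def\mm{\overline{\mathcal M}}
\def\SS{\overline{\mathcal S}}

\begin{document}

\title[Moduli spaces of pointed odd spin curves]{The unirationality of $\SS_{9,2}^-$ and rationally connected moduli spaces of pointed odd spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\SS_{9,n}^-$ of $n$-pointed odd spin curves of genus $9$ is unirational precisely when $n\leq 2$, and that the universal odd spin curve of genus $10$ is rationally connected. More generally, for all $g\geq 4$ and $n\geq 1$ we decide whether $\SS_{g,n}^-$ is rationally connected; when it is not, its Kodaira dimension is non-negative. We also show that $\SS_{8,4}^-$ and $\SS_{9,3}^-$ have Kodaira dimension $0$ and $19$ respectively.
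\end{abstract}

\maketitle

\section{Introduction}

An odd spin curve is a pair $[C,\vartheta]$, where $C$ is a smooth complex projective curve and $\vartheta$ is a square root of $\omega_C$ with $h^0(C,\vartheta)$ odd. We write $\SS_g^-$ for Cornalba's compactification \cite{Cor} of the moduli space of such pairs in genus $g$, and $\SS_{g,n}^-$ for its version with $n$ ordered marked points. Farkas and Verra \cite{FV1} proved that $\SS_g^-$ passes from being uniruled to being of general type at $g=12$, and they gave unirational parametrizations up to genus $8$. The main theorem of their recent paper \cite{FV2} asserts that $\SS_9^-$ is unirational too. We show that two marked points can be added in this statement, and no more.

\begin{theorem}\label{thm:main}
The moduli space $\SS_{9,n}^-$ is unirational if and only if $n\leq 2$. The moduli space $\SS_{8,n}^-$ is unirational if and only if $n\leq 3$.
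\end{theorem}

The framework of the proof comes from \cite{FV1}. A general curve of genus $8$ or $9$ is a linear section of a Mukai variety $V$, and an odd theta-characteristic on it is recorded by a \emph{cluster} $Z\subseteq V$, the scheme cut out by the corresponding theta hyperplane. Every smooth curve section through $Z$ inherits a spin structure. Our contribution is to describe the marked points on these curves by intersecting their span with $\langle Z\rangle$. In genus $8$, three marked points amount to two points of a Pfaffian cubic in $\langle Z\rangle$. In genus $9$, once a point of $Z$ has been chosen, an identity between symmetric $3\times 3$ matrices parametrizes the $2$-pointed curves through $Z$ rationally. The two genera are linked by the curve sections having a node at the chosen point. This gives in particular a new proof of the unirationality of $\SS_9^-$, which does not go through genus $4$.\footnote{We do not use \cite[Theorems 1.1 and 1.2]{FV2}. We could not follow the proof of \cite[Proposition 2.7]{FV2}, where a variety parametrizing ten of the sixteen base points of a pencil of quintics is identified with the Grassmannian of pencils.}

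\vskip 4pt
\noindent{\bf Rational connectedness of $\SS_{g,n}^-$.} By \cite[Theorem 1.3]{FV2}, for $g=4,\ldots,10$ the space $\SS_{g,n}^-$ is of general type as soon as $n\geq 12,11,10,7,5,4,2$ respectively. In the opposite direction, that paper treats $g=4$ and $n\leq 10$. For a recent unirationality result on pointed even spin curves, see \cite{CR}. We locate the exact transition in every genus $g\geq 4$.

\begin{theorem}\label{thm:rc}
Let $g\geq 4$ and $n\geq 1$. Then $\SS_{g,n}^-$ is rationally connected if and only if $g\leq 10$ and $n\leq r(g)$, where
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
g&4&5&6&7&8&9&10\\ \hline
r(g)&10&8&8&5&3&2&1\\ \hline
\end{array}
\]
In all other cases $\SS_{g,n}^-$ has non-negative Kodaira dimension.
\end{theorem}

The highest case is the universal curve $\SS_{10,1}^-$. We show that its canonical class is not pseudo-effective, by studying the nodal theta pencils of \cite{FV1} on $K3$ surfaces of genus $11$ through their member having a triple point. The construction behind Theorem \ref{thm:main} implies that a boundary divisor of $\SS_{10,1}^-$ is unirational, and the minimal model program then yields rational connectedness. The idea of deriving rational connectedness from a unirational boundary divisor goes back to Bruno and Verra \cite{BV}. The spaces $\SS_{7,5}^-$ and $\SS_{5,8}^-$ are treated by the same principle, with different test curves.

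It is asked in \cite{FV2} whether $\SS_{8,4}^-$ and $\SS_{9,3}^-$, the first two spaces outside the range of Theorem \ref{thm:main}, have Kodaira dimension zero. The answers differ.

\begin{theorem}\label{thm:kod}
One has $\kappa(\SS_{8,4}^-)=0$ and $\kappa(\SS_{9,3}^-)=19$.
\end{theorem}

We have not been able to prove that $\SS_{10,1}^-$ is unirational. For $g\geq 8$ and $n\geq 1$ this is the only case in which unirationality is left undecided. For $4\leq g\leq 7$ we claim only rational connectedness, and we do not know whether $\SS_9^-$ is rational.

\section{Pointed spin curves on Mukai varieties}

\subsection{Clusters} We need the notion of cluster from \cite{FV1} on singular curves as well.

\begin{definition}
Let $C$ be a reduced connected projective Gorenstein curve of arithmetic genus $g$. The zero scheme $Z$ of a section $h\in H^0(C,\omega_C)$ is a \emph{cluster} if it consists of $g-1$ points of length two, and every section of $\omega_C$ vanishing on $Z_{\mathrm{red}}$ is a multiple of $h$.
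\end{definition}

If $C$ is smooth, then $\OO_C(Z_{\mathrm{red}})$ is a theta-characteristic with exactly one section. A general odd spin curve arises in this way \cite{FV1}.

\begin{lemma}\label{lem:finite}
The curve $C$ carries only finitely many clusters.
\end{lemma}
\begin{proof}
Otherwise there is a holomorphic arc of sections $h_t$ defining clusters, whose derivative $\dot h_t$ is not proportional to $h_t$. On a smaller arc, each zero $p_i(t)$ is holomorphic in $t$, and is either constant or a double zero at a smooth point of $C$. In both cases, differentiating $h_t(p_i(t))=0$ gives $\dot h_t(p_i(t))=0$. So $\dot h_t$ is a multiple of $h_t$, a contradiction.
\end{proof}

For $g=8$, let $V\subseteq \PP(W)=\PP^{14}$ be the Grassmannian of planes in $\CC^6$ and set $G:=PGL_6$. For $g=9$, let $V\subseteq\PP(W)=\PP^{13}$ be the $6$-dimensional Grassmannian of Lagrangian subspaces of $\CC^6$ and set $G:=PSp_6$. Let $\GG$ be the Grassmannian of $g$-dimensional subspaces of $W$. Mukai \cite{M1}, \cite{M2} proved that the map $m\colon\GG\dashrightarrow\mm_g$ given by taking linear sections of $V$ is dominant, and that its general fibre is a $G$-orbit. The stabilizer of a general curve section fixes that curve pointwise, hence it fixes $g$ general points of $V$ and is trivial.

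The variety $\cU$ of pairs $(C,Z)$, where $C$ is a smooth curve section and $Z$ is a cluster on $C$, is therefore generically a $G$-torsor over $\SS_g^-$. Let $\Xi$ be the variety of clusters $Z\subseteq V$ obtained in this way. For $Z\in\Xi$ we write $\langle Z\rangle=\PP(U)$. Then $V\cap\PP(U)=Z$, and the curve sections containing $Z$ are parametrized by $\PP(W/U)$. We set
\[
\cC_Z^n:=\bigl\{(C,x_1,\ldots,x_n): (C,Z)\in\cU,\ x_i\in C\bigr\},\qquad \cC^n:=\bigcup_{Z\in\Xi}\cC^n_Z .
\]
The variety $\cC^n$ dominates $\SS_{g,n}^-$. Each $\cC_Z^n$ is irreducible of dimension $\dim V-1+n$, and $\cC_Z^1$ is birational to $V$. For a general element of $\cC^n$ with $n\leq 3$, the curve $C$ is a general section of $V$. Hence the $x_i$ are general points of $V$, and the tangent direction of $C$ at $x_1$ is general.

\subsection{Three marked points in genus $8$}

\begin{proposition}\label{prop:83}
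The moduli space $\SS_{8,3}^-$ is unirational.
\end{proposition}
\begin{proof}
Fix a general $Z\in\Xi$, and let $F_Z\subseteq\PP(U)=\PP^6$ be the zero locus of the Pfaffian on $W=\bigwedge^2\CC^6$. For a general $(C,x_1,x_2,x_3)\in\cC_Z^3$, the three planes $x_i$ span $\CC^6$. After scaling the bivectors $x_i$, we have
\[
\ell:=\langle x_1,x_2,x_3\rangle\cap\PP(U)=\bigl\{t_1x_1+t_2x_2+t_3x_3: t_1+t_2+t_3=0\bigr\}.
\]
The Pfaffian restricts to a non-zero multiple of $t_1t_2t_3$, so $\ell$ meets $F_Z$ in the three points $v_1=x_2-x_3$, $v_2=x_3-x_1$, $v_3=x_1-x_2$. These have rank $4$, and the planes $x_i$ are the pairwise intersections of their supports. Thus $\ell$ determines the $x_i$ up to order, and it determines $C$.

Since $\cC_Z^3$ and the Grassmannian of lines in $\PP^6$ both have dimension $10$, the line $\ell$ is general. All the points in which a general line meets $F_Z$ thus lie in the image of $v_1\colon \cC_Z^3\dashrightarrow F_Z$, so $F_Z$ is irreducible. It follows that
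\[
(v_1,v_2)\colon \cC_Z^3\dashrightarrow F_Z\times F_Z
\]
is birational.

Next, for a general $(C,x)\in\cC_Z^1$, let $v$ be the point where the tangent line to $C$ at $x$ meets $\PP(U)$. If $x=e_1\wedge e_2$, then $v=e_1\wedge f_1+e_2\wedge f_2$ has rank $4$. The plane $x$ lies in the support of $v$ and satisfies $x\wedge v=0$, so for given $v$ it lies on a quadric threefold. Hence the map $V\dashrightarrow F_Z$, $x\mapsto v$, is dominant. Altogether we get a dominant map
\[
(\cU\times V\times V)/G\dashrightarrow\SS_{8,3}^- .
\]

Over $k=\CC(\SS_8^-)$, the torsor $\cU$ corresponds to a central simple algebra $A$ of degree $6$. The generic fibre of $(\cU\times V\times V)/G$ over $\SS_8^-$ is $V_A\times V_A$, where $V_A$ is the variety of right ideals of $A$ of reduced dimension $2$. The twisted form of $\PP(W)$ has Brauer class $2[A]$, and it contains the canonical space $\PP^7_k$ of the generic curve. So $2[A]=0$. Index and period having the same prime factors, the index of $A$ divides $2$. Therefore the projective homogeneous variety $V_A$ has a $k$-point, and is $k$-rational. We conclude because $\SS_8^-$ is unirational \cite{FV1}.
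\end{proof}

\subsection{Nodal sections in genus $9$} In the rest of this section $g=9$. Let $\GG^\circ\subseteq \GG$ be the open set of integral, at worst nodal curve sections. The subspaces not transversal to $V$ form an irreducible divisor $\mathbf D\subseteq\GG$, whose general point is a one-nodal curve in $\GG^\circ$. Mukai models for nodal curves appear in \cite{FV1}; we include a proof of what we use.

\begin{lemma}\label{lem:nodal}
The fibres of $m\colon\GG^\circ\to\mm_9$ are finite unions of $21$-dimensional orbits. The map $\mathbf D\dashrightarrow\Delta_0$ is generically a $G$-torsor.
\end{lemma}
\begin{proof}
Apply Bott's theorem to $T_V(-j)$, whose weight shifted by $\rho$ is $(5-j,2-j,1-j)$. This bundle is acyclic for $j=1,2,3,5$, and has cohomology only in degree $5$ for $j=4$. The Koszul complex gives $H^0(C,T_V|_C)=\mathfrak{sp}_6$ for every $C\in\GG^\circ$. As $C$ is stable, we obtain an exact sequence
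\[
0\longrightarrow\mathfrak{sp}_6\longrightarrow H^0(C,N_{C/V})=T_C\GG\longrightarrow \mathrm{Ext}^1(\Omega_C,\OO_C),
\]
which proves the first claim.

The divisor $\mathbf D$ is the zero locus of an invariant. All points outside it have finite stabilizers, so they are GIT stable. Thus $\GG/\!/G$ has dimension $24$, and $\mathbf D$ defines a divisor in it. A point of $\GG/\!/G$ not coming from a stable orbit is represented by a subspace fixed by a non-trivial one-parameter subgroup of a maximal torus. The weights of $W$ are $\pm\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, and no affine plane contains more than six of them. The eigenspaces of the subgroup therefore have dimensions $d_i\leq 6$, and its fixed locus in $\GG$ has dimension at most $\sum d_i^2/4\leq 21$. Hence a general point of $\mathbf D$ is GIT stable.

The geometric quotient of the stable part of $\GG^\circ$ maps birationally and with finite fibres to $\mm_9$. By Zariski's main theorem this map is an open immersion. Finally, a general $\Gamma\in\mathbf D$ has no automorphisms, and it is spanned by a plane tangent to $V$ together with six general points of $V$. Its stabilizer fixes these six points, so it is trivial.
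\end{proof}

Recall that the boundary divisor $B_0\subseteq\SS_{g,n}^-$ is birational to $\SS_{g-1,n+2}^-/\mathbb Z_2$, where $\mathbb Z_2$ exchanges the two points to be glued. Let $[N,\eta,y+y']$ be a general point of $B_0\subseteq\SS_9^-$, and set $\Gamma:=N/(y\sim y')$. The square of the section of $\eta$, regarded as a section of $\omega_\Gamma$, vanishes with length two at the node and at seven further points. This is a cluster $Z$, because the sections of $\omega_\Gamma$ vanishing at the node are those of $\omega_N$, and $h^0(N,\eta)=1$. Let $\cU_1$ be the variety of such pairs $(\Gamma,Z)$ with $\Gamma\in\mathbf D$. It is generically a $G$-torsor over $B_0$, of dimension $44$.

\begin{proposition}\label{prop:U1}
The variety $\cU_1$ is unirational and dominates $\Xi$.
\end{proposition}
\begin{proof}
The element $-1\in Sp_6$ acts as $-1$ on $W$. So the obstruction to lifting the torsor to $Sp_6$ is the Brauer class of the twisted form of $\PP(W)$. It vanishes, since the node is a rational point. Torsors under $Sp_6$ over a field are trivial. Thus $\cU_1$ is birational to $B_0\times G$, which is unirational by Proposition \ref{prop:83}.

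For $(\Gamma,Z)\in\cU_1$ the scheme $Z=V\cap\langle Z\rangle$ is curvilinear. By Bertini's theorem, a general member of the $\PP^5$ of curve sections through $Z$ is smooth. Hence $Z\in\Xi$, and the fibres of $\cU_1\to\Xi$ have dimension at most $4$. Since $\dim\Xi=45-5=40$, the map is dominant.
\end{proof}

\subsection{The unirational parametrization of $\SS_{9,2}^-$} We identify $V$ with the closure of the set of points $(1,X,X^\#,\det X)$, where $X$ is a symmetric $3\times3$ matrix and $X^\#$ is its adjugate. This chart is the complement of the hyperplane $\{w_0=0\}$. It consists of the Lagrangians transverse to $p:=(0,0,0,1)$, and two of its points $X,Y$ are transverse when $X-Y$ is invertible.

\begin{proposition}\label{prop:92}
The variety $\cC^2$ is unirational. Consequently, so is $\SS_{9,2}^-$.
\end{proposition}
\begin{proof}
Let $\cU_{1,p}\subseteq\cU_1$ be the locus where the node is $p$. Since $G\to V$ has rational sections, $\cU_1$ is birational to $\cU_{1,p}\times V$, so $\cU_{1,p}$ is unirational. Take a general $(\Gamma,Z)\in\cU_{1,p}$.

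The hyperplane $\{w_0=0\}$ cuts $V$ with multiplicity $3$ at $p$. It does not contain $\PP(U)$, for otherwise it would cut out $Z$ on a general curve section through $Z$, whereas $Z$ has length $2$ at $p$. Therefore
\begin{equation}\label{eq:transverse}
\text{some point $q\in Z$ is transverse to $p$.}
\end{equation}

Let $(C,x,y)\in\cC_Z^2$ be general, with corresponding matrices $X,Y$, so that $M:=X-Y$ is invertible. The point $w:=\langle x,y\rangle\cap\PP(U)$ specializes to $q$ when $y$ does, hence $w_0\neq0$. We write
\[
w=sx+ty=(1,P,Q,*),\qquad s+t=1,\quad st\neq0 .
\]
The map $X\mapsto X^\#$ is quadratic, so
\[
B:=Q-P^\#=sX^\#+tY^\#-(sX+tY)^\#=st\,M^\#.
\]
Thus $B^{-1}=M/(st\det M)$ and $\det B=s^3t^3(\det M)^2$. We have $X=P+tM$ and $Y=P-sM$. Setting $a:=st^2\det M$, this reads
\[
X=P+aB^{-1},\qquad Y=P-\frac{\det B}{a}\,B^{-1}.
\]
The matrices $P$ and $B$ depend only on the image $\bar w$ of $w$ in $\PP(U/p)=\PP^6$. The map
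\[
\cC_Z^2\dashrightarrow\PP(U/p)\times\CC,\qquad (C,x,y)\mapsto(\bar w,a)
\]
is therefore generically injective. Both sides have dimension $7$, so it is birational. Hence $\cU_{1,p}\times_\Xi\cC^2$ is birational to $\cU_{1,p}\times\PP^7$. By Proposition \ref{prop:U1}, its product with $G$ dominates $\cC^2$.
\end{proof}

\subsection{Twisted cubics} The next statement is needed in genus $10$.

\begin{proposition}\label{prop:B0}
The divisor $B_0\subseteq\SS_{10,1}^-$ is unirational.
\end{proposition}
\begin{proof}
Let $Z$ and $(C,x,z)\in\cC_Z^2$ be general. Acting by $G$, we may assume that $x$ is the zero matrix and $z=(0,0,0,1)$. The tangent direction of $C$ at $x$ is then an invertible matrix $M$, and the closure $T$ of the line $\CC M$ is a twisted cubic through $x$ and $z$. It does not depend on the choices, since the stabilizer of $(x,z)$ acts linearly on the chart.

The transformations $X\mapsto X+cM$ and $X\mapsto -MX^{-1}M$ belong to $G$ and generate $\mathrm{Aut}(T)$. So every $G$-translate of $T$ containing $x$ and $z$ is a line through the origin of the chart. It follows that a translate of $T$ is determined by any three of its points.

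The plane spanned by $2x+z$ meets $\PP(U)$ in a line $\ell$ disjoint from $T$. As $T\not\subseteq\langle C\rangle$, we have $\ell=\langle T\rangle\cap\PP(U)$. Projection from $\ell$ defines a map $\phi\colon T\to\PP^1$ of degree $3$, ramified at $x$. For a general $z'\in T$, the fibre of $\phi$ through $z'$ consists of three distinct points $x',y',z'$. They lie on the curve $C':=V\cap\langle Z,z'\rangle$, which is smooth because $C'=C$ for $z'=z$. We obtain a map
\[
(C,x,z,z')\longmapsto (C',x'+y',z')\in\cC_Z^3/\mathbb Z_2
\]
between varieties of dimension $8$. It is generically finite, since the image determines $T$ and $\phi$, hence $(x,z)$ up to finitely many choices. Letting $Z$ vary, we see that $\SS_{9,3}^-/\mathbb Z_2$ is dominated by a $\PP^1$-fibration with a section over $\cC^2$. Now apply Proposition \ref{prop:92}.
\end{proof}

\section{The canonical class of $\SS_{g,n}^-$}

\subsection{Divisor classes} Assume $g\geq4$ and let $\pi\colon\SS_{g,n}^-\to\mm_{g,n}$ be the covering map. Classes have rational coefficients, and we keep the same symbol for a class on $\mm_g$ or $\SS_g^-$ and for its pull-back. Thus $\delta_0=\alpha_0+2\beta_0$, where $\beta_0=[B_0]$. We put $\delta^+:=\sum_{i\geq1}\delta_i$. The symbol $\partial$ stands for an unspecified effective combination of divisors lying over some $\Delta_i\subseteq\mm_g$ with $i\geq1$, or over some $\Delta_{0:S}\subseteq\mm_{g,n}$ with $|S|\geq3$.

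Let $\overline\Theta_{g,1}\subseteq\SS_{g,1}^-$ be the closure of the locus where the marked point is a zero of the section of $\vartheta$. It is irreducible, see \cite[Remark 3.5]{FV2} and \cite{KZ}. Let $\Theta_j$ and $\omega_j$ be the pull-backs of $\overline\Theta_{g,1}$ and $\psi$ under the map retaining only the $j$-th marked point. By \cite[Theorem 3.6]{FV2},
\begin{equation}\label{eq:theta}
\Theta_j=\tfrac14\lambda+\tfrac12\omega_j-\tfrac1{16}\alpha_0-\partial .
\end{equation}
The canonical class of $\SS_{g,n}^-$ is $K_{g,n}=\pi^*K_{\mm_{g,n}}+\beta_0$, see \cite[\S3.1]{FV2}. Using $\psi_j=\omega_j+\sum_{S\ni j}\delta_{0:S}$, we get
\begin{align}
K_{g,n}&=13\lambda-2\alpha_0-3\beta_0+\textstyle\sum_j\omega_j-3\delta^++\partial\label{eq:K}\\
&=2\textstyle\sum_j\Theta_j+L_n-3\delta^++\partial,\label{eq:KL}
\end{align}
where
\[
L_n:=\bigl(13-\tfrac n2\bigr)\lambda-\bigl(2-\tfrac n8\bigr)\alpha_0-3\beta_0 .
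\]
Pluricanonical forms on $\SS_{g,n}^-$ extend to a resolution of singularities by \cite[Proposition 3.3]{FV2}, which rests on \cite{Lu}. So $\kappa(\SS_{g,n}^-)$ is the Iitaka dimension of $K_{g,n}$.

We use the divisor of non-reduced odd theta-characteristics from \cite{FV1},
\[
\cZ_g=(g+8)\lambda-\tfrac{g+2}4\alpha_0-2\beta_0-\partial .
\]
We also use effective divisors $\fD_g=s_g\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i$ on $\mm_g$, with all $b_i\geq\frac72$ and
\[
s_4,\ldots,s_{11}=\tfrac{17}2,\ 8,\ \tfrac{47}6,\ \tfrac{15}2,\ \tfrac{22}3,\ \tfrac{36}5,\ 7,\ 7 .
\]
They are multiples of the Petri divisor for $g=4,6$, of a Brill--Noether divisor for $g=5,7,8,9,11$ (see \cite{EH} for both), and of the $K3$ divisor \cite{FP} for $g=10$.

\subsection{Effective representatives}

\begin{proposition}\label{prop:eff}
\begin{enumerate}
\item One has $\kappa(\SS_{g,n}^-)\geq0$ if $4\leq g\leq10$ and $n>r(g)$, or if $g\geq11$ and $n\geq1$.
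\item For $(g,n)=(5,8),(7,5),(10,1)$, the class $K_{g,n}+\beta_0$ is effective.
\end{enumerate}
\end{proposition}
\begin{proof}
In each column of the following table, the classes $L_n+c\beta_0$ and $a\fD_g+b\cZ_g+d\lambda$ have the same coefficients of $\lambda$, $\alpha_0$ and $\beta_0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccc|cccc|}
\hline
(g,n)&(5,8)&(7,5)&(10,1)&(8,4)&(9,3)&(10,2)&(11,1)\\ \hline
c&1&\frac14&\frac1{12}&0&0&0&0\\
a&1&\frac{11}8&\frac54&\frac32&\frac{10}7&\frac{11}8&\frac43\\
b&0&0&\frac5{24}&0&\frac1{14}&\frac18&\frac16\\
d&1&\frac3{16}&0&0&0&\frac18&0\\ \hline
\end{array}
\]
Since $a\geq1$, formula \eqref{eq:KL} gives
\begin{equation}\label{eq:dec}
K_{g,n}+c\beta_0=2\textstyle\sum_j\Theta_j+a\fD_g+b\cZ_g+d\lambda+\tfrac12\delta^++\partial .
\end{equation}
This proves (2), as well as the effectivity of $K_{g,n}$ in the last four columns, which is already in \cite{FV2}.

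For $(g,n)=(4,11),(5,9),(6,9),(7,6)$ we use Logan's divisors \cite{Log}. Evaluating differentials at $g$ of the marked points and taking the determinant shows that $-\lambda+\omega_1+\cdots+\omega_g$ is effective. For $(7,6)$, evaluating along $2x_1+x_2+\cdots+x_6$ shows that $-\lambda+3\omega_1+\omega_2+\cdots+\omega_6$ is effective. Averaging over permutations, we get an effective class
\[
\mathfrak L=-\lambda+\tfrac en\textstyle\sum_j\omega_j,
\]
where $e=4,5,6,8$ in the four cases. By \eqref{eq:theta} and \eqref{eq:K},
\[
K_{g,n}=\frac8n\sum_j\Theta_j+\frac32\fD_g+\frac{n-4}e\,\mathfrak L+\Bigl(11-\frac{3s_g}2+\frac{n-4}e\Bigr)\lambda+\partial .
\]
The coefficient of $\lambda$ equals $0,0,\frac1{12},0$ respectively, so $K_{g,n}$ is effective.

Finally, $\SS_g^-$ is of general type for $g\geq12$ by \cite{FV1}. Adding a marked point does not decrease the Kodaira dimension, by subadditivity for fibrations in curves \cite{Vi}. This proves (1).
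\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.} Combine Propositions \ref{prop:83}, \ref{prop:92} and \ref{prop:eff}(1). \hfill$\Box$

\subsection{Theta pencils} Let $7\leq g\leq9$. A general curve of genus $g$ is a hyperplane section of a general $K3$ surface $S\subseteq\PP^g$, which for $g=8,9$ is a general surface section of $V$, see \cite{M3}. The hyperplane sections of $S$ containing a cluster $Z$ form a \emph{theta pencil} $P=\{C_t\}$. It is proved in \cite{FV1} that the members of a general theta pencil are integral and at worst nodal, and that
\[
P\cdot\lambda=g+1,\qquad P\cdot\alpha_0=4g+20,\qquad P\cdot\beta_0=g-1 .
\]
In particular, $P\cdot L_n=2(g+n-12)$.

\begin{lemma}\label{lem:curves}
Two general points of
\[
Y_n:=\{(t,x_1,\ldots,x_n): t\in P,\ x_j\in C_t\setminus Z\}
\]
lie on a complete irreducible curve $R\subseteq Y_n$, along which the $x_j$ are smooth points of $C_t$ and no three of them coincide. The induced curve in $\SS_{g,n}^-$ satisfies $R\cdot\Theta_j=R\cdot\partial=0$.
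\end{lemma}
\begin{proof}
The pencil defines a map from the affine cone $\widehat S$ to $\CC^2$, whose fibre over $0$ is the cone over $Z$. The projectivization of the $n$-th fibre power of $\widehat S$ over $\CC^2$ contains $Y_n$ as an open set, with complement of dimension $n-1$. The variety $Y_n$ is irreducible of dimension $n+1$, and the other loci to be avoided also have codimension two. So a general complete intersection curve of large degree through the two points has the required properties. Let $d$ be its degree over $P$. The relative dualizing sheaf of $S\setminus Z\to P$ is the pull-back of $\OO_P(2)$, hence $R\cdot\omega_j=2d$. Now \eqref{eq:theta} gives $R\cdot\Theta_j=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:kod}.} Let $g\in\{8,9\}$ and $n=12-g$. Two general points of $\cC_Z^n$ lie over a general line of $\PP(W/U)$, which is a theta pencil. By Lemma \ref{lem:curves} and \eqref{eq:KL}, they are joined by an irreducible curve on which $K_{g,n}$ has degree zero. Every ratio of two pluricanonical forms is thus constant on $\cC_Z^n$, so it belongs to the subfield $\CC(\Xi)^G\subseteq\CC(\SS_g^-)$.

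Let $g=8$, and let $f$ be the ratio of a pluricanonical form to the one given by a multiple of \eqref{eq:dec}. Since $b=0$, the poles of $f$ on $\SS_8^-$ lie over $\fD_8\cup\bigcup_{i\geq1}\Delta_i$. The same holds for the coefficients of its characteristic polynomial over $\CC(\mm_8)$. A general line in $\GG$ has $\lambda=9$, $\delta_0=66$ and $\delta^+=0$, so it is disjoint from these divisors. The coefficients are therefore constant on general lines, hence constant. Thus $f$ is constant and $\kappa(\SS_{8,4}^-)=0$.

Let $g=9$. We first show that a general $Z\in\Xi$ has finite stabilizer. By \eqref{eq:transverse} and the irreducibility of $\overline\Theta_{8,1}$, the node of a general $(\Gamma,Z)\in\cU_1$ is transverse to all the other points of $Z$. By the irreducibility of $\overline\Theta_{9,1}$, any two points of $Z$ are transverse. The identity component of the stabilizer fixes three pairwise transverse Lagrangians, so it lies in $SO_3$. It acts on the eight lines of $W$ given by $Z_{\mathrm{red}}$ through characters $\chi_i$. The invariant symplectic form of $W$ pairs any two of these lines non-trivially, so $\chi_i\chi_j=1$ for $i\neq j$. Hence it acts trivially on the $8$-dimensional space $U$. But as an $SO_3$-module, $W$ is the sum of four trivial and two $5$-dimensional irreducible representations. A non-zero element of $\mathfrak{so}_3$ thus has a kernel of dimension only $6$, and the stabilizer is finite.

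It follows that $\CC(\Xi)^G$ has transcendence degree $40-21=19$, whence $\kappa(\SS_{9,3}^-)\leq19$.

For the converse, choose algebraically independent $f_1,\ldots,f_{19}\in\CC(\Xi)^G$, and let $E\subseteq\SS_9^-$ be a prime divisor along which some $f_i$ has a pole. We claim that $E$ is disjoint from a general theta pencil $P$. The smooth variety $\cU^\circ$ of pairs $(C,Z)\in\GG^\circ\times\Xi_{\mathrm{reg}}$ with $Z\subseteq C$ contains $P$. It maps to $\SS_9^-$ with fibres of dimension $21$, by Lemmas \ref{lem:finite} and \ref{lem:nodal}, so no divisor is contracted. If $E$ met $P$, a divisor of $\cU^\circ$ meeting $P$ would dominate $E$, and would be a pole of $f_i$. This is impossible, because $f_i$ is pulled back from $\Xi$ and is regular at a general $Z$.

The rational Picard group of $\SS_9^-$ is generated by $\lambda$ and the boundary classes \cite{Pu}. Since $P\cdot E=P\cdot\fD_9=P\cdot\cZ_9=0$, the class of $E$ is a linear combination of $\fD_9$, $\cZ_9$ and the components of $\delta^+$. All of these occur in \eqref{eq:dec} with positive coefficient. So a multiple of $K_{9,3}$ is the sum of the polar divisors of the $f_i$ and of an effective divisor. Therefore $\kappa(\SS_{9,3}^-)\geq19$. \hfill$\Box$

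\section{Rationally connected moduli spaces of pointed spin curves}

\subsection{A criterion} The spaces $\SS_{g,n}^-$ are projective with finite quotient singularities, so the following applies to them.

\begin{lemma}\label{lem:mmp}
Let $X$ be a $\mathbb Q$-factorial projective klt variety and let $B\subseteq X$ be a rationally connected prime divisor. If $K_X+B$ is $\mathbb Q$-effective and $K_X$ is not pseudo-effective, then $X$ is rationally connected.
\end{lemma}
\begin{proof}
By \cite[Corollary 1.3.3]{BCHM}, there is a birational contraction $X\dashrightarrow X'$ onto a Mori fibre space $X'\to T$. Let $B'$ be the push-forward of $B$. The class $K_{X'}+B'$ is effective, while $-K_{X'}$ is relatively ample. So $B'$ is a divisor dominating $T$, and $T$ is rationally connected. The general fibre is a klt Fano variety, hence rationally connected \cite{Zh}. We conclude by \cite{GHS}.
\end{proof}

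\subsection{Genus $10$ and triple points on $K3$ surfaces} A general polarized $K3$ surface $(S,H)$ of genus $11$ satisfies $H^1(S,T_S(-H))=0$, see \cite[\S5.2]{Be}. We restrict to a dense open set of moduli on which this vanishing holds, $H$ is very ample, $(S,H)$ has no automorphisms, and all curves in $|H|$ are integral. Let $\mathcal P$ be the smooth $30$-dimensional variety of pairs $(S,X)$ with $X\in|H|$. The next lemma extends Beauville's argument to arbitrary singularities; for nodal curves, compare \cite{FKPS}.

\begin{lemma}\label{lem:versal}
For every $(S,X)\in\mathcal P$, the curve $X$ has no vector fields, and the germ of $\mathcal P$ at $(S,X)$ is its universal deformation space. In particular, a given curve occurs at only finitely many points of $\mathcal P$.
\end{lemma}
\begin{proof}
The tangent space to $\mathcal P$ is $\mathbb H^1$ of the middle term of the exact sequence of complexes
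\[
0\to T_S(-X)\to\bigl[T_S\to\OO_X(X)\bigr]\to\bigl[T_S|_X\to\OO_X(X)\bigr]\to0 .
\]
The last term computes $\mathrm{Ext}^\bullet(\Omega_X,\OO_X)$. From $H^0(T_S)=H^1(T_S(-X))=0$ we get that $\mathrm{Hom}(\Omega_X,\OO_X)=0$ and that the Kodaira--Spencer map is injective. Its target has dimension $30$ by Riemann--Roch.
\end{proof}

\begin{proposition}\label{prop:101}
The class $K_{10,1}$ is not pseudo-effective.
\end{proposition}
\begin{proof}
\emph{Step 1: curves with a triple point.} Let $X$ be an integral curve of arithmetic genus $11$ whose only singularity is an ordinary planar triple point $p$. It is given by a pointed curve $(N,z_1,z_2,z_3)$ of genus $8$ and non-zero vectors $v_i\in T_{z_i}N$, up to a common scalar. The local ring at $p$ consists of the functions $u$ with $u(z_1)=u(z_2)=u(z_3)$ and $\sum v_i(u)=0$. These curves form an irreducible family with $26$ moduli.

Every system $|H|=\PP^{11}$ contains a curve with a point of multiplicity at least $3$. Local deformations of the singularities of a reduced planar curve can be globalized, so this curve deforms to one of the above type (see also \cite{Ga}). By Lemma \ref{lem:versal}, a general $X$ as above occurs in $\mathcal P$. Let $\mathcal T$ be the $26$-dimensional variety of triples $(S,X,\eta)$, where $X$ is such a general curve and $\eta=\OO_N(p_1+\cdots+p_7)$ is an odd theta-characteristic. The points $p_i$ and $z_j$ are all distinct. Let $\varphi\in H^0(N,\omega_N)$ have divisor $2\sum p_i$.

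\smallskip
\emph{Step 2: the pencil.} Let $S'$ be the blow-up of $S$ at $p$, with exceptional curve $E$. Then $H-2E=K_{S'}+N$. The restriction $H^0(S',H-2E)\to H^0(N,\omega_N)$ is surjective, and its kernel is spanned by the equation $f$ of $N+E$. Lifting $\varphi$ to a section $f'$, we get a pencil $C_t=\{f'+tf=0\}$ with $C_\infty=N+E$. It consists of all the curves of $|H-2E|$ through $p_1,\ldots,p_7$.

Let $q$ be the quadratic term of $f'$ at $p$. The cubic term of $f$ is proportional to $\prod\det(v_i,\cdot)$, and $v_1+v_2+v_3=0$ in $T_pS$. Computing the Poincar\'e residue on the three branches gives $q(v_i)=c\,\varphi(v_i)$, with $c\neq0$ independent of $i$. By rescaling the $v_i$ separately, the three numbers $\varphi(v_i)$ can be given arbitrary non-zero values. As $X$ is general, $q$ is therefore non-degenerate.

Hence for $t\neq\infty$ the curve $C_t$ meets $E$ transversally at two fixed points $x,y$. It is the partial normalization of a curve $X_t\in|H|$ at a node, so it is integral of arithmetic genus $10$. The divisor $N+2E\in|H-E|$ cuts out on $C_t$ a canonical divisor $Z_t$, of length two at each of $p_1,\ldots,p_7,x,y$.

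This is a cluster. Indeed, every section of $\omega_{C_t}$ comes from $H^0(S',H-E)$. If a section of $H-E$ vanishes at $x$ and $y$, then it vanishes on $E$. If it also vanishes at the $p_i$, the residual curve belongs to the pencil.

\smallskip
\emph{Step 3: moduli.} The abstract curve $C_t$ determines $(Z_t,x,y)$ up to finitely many choices, by Lemma \ref{lem:finite}. These determine $X_t$, and then $(S,X_t)$ up to finitely many choices, by Lemma \ref{lem:versal}. From $S$, $p$ and the $p_i$ one recovers the pencil and $(X,\eta)$. Moreover $\mathrm{Aut}^0(C_t)$ fixes $x$ and $y$, so it acts on $X_t$ and is trivial.

Thus the $27$-dimensional family of all the curves $C_t$ with $t\neq\infty$ maps, locally at each point, with finite fibres to the $27$-dimensional deformation space of $C_t$. In the deformation space of a curve with planar singularities, the singular curves which are not one-nodal have codimension at least two. This locus cannot dominate $\mathcal T$. So for a general point of $\mathcal T$, every $C_t$ with $t\neq\infty$ is smooth or one-nodal. Furthermore, the pencils pass through a general point of $\SS_{10}^-$.

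\smallskip
\emph{Step 4: intersection numbers.} Resolving the pencil requires $(H-2E)^2=16$ blow-ups of $S'$. The resulting surface has $\chi(\OO)=2$ and topological Euler number $41$. It is fibred over $\PP^1$ in semistable curves of genus $10$ without separating nodes. For the induced curve $P\subseteq\SS_{10}^-$, we find
\[
P\cdot\lambda=2+9=11,\qquad P\cdot\delta_0=41+36=77,\qquad P\cdot\delta^+=0 .
\]
For each $i$, exactly one $C_t$ is singular at $p_i$. The corresponding fibre is its normalization together with a $(-2)$-curve, and has two nodes. The fibre $N+E$ has three nodes. On every other fibre the spin structure is the line bundle $\OO(p_1+\cdots+p_7+x+y)$, so that fibre does not lie in $B_0$. Since $\delta_0=\alpha_0+2\beta_0$, we get $2P\cdot\beta_0\leq 7\cdot2+3=17$.

Now let the marked point run along a general curve $R\in|H|$. It avoids $p$, the $p_i$ and the nodes of the fibres, and it has degree $20$ over $P$. As $K_S$ is trivial, $R\cdot\omega_1=2\cdot20$. By \eqref{eq:K},
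\[
R\cdot K_{10,1}=20\,\bigl(13\cdot11-2\cdot77+P\cdot\beta_0+2\bigr)\leq-10 .
\]
The curves $R$ cover a dense subset of $\SS_{10,1}^-$, which proves the claim.
\end{proof}

\subsection{Genus $4$ and $6$} Here we use a variant of the squaring construction of \cite[\S2]{FV2}, where the rational connectedness of $\SS_{4,10}^-$ is already observed.

\begin{proposition}\label{prop:46}
The spaces $\SS_{4,10}^-$ and $\SS_{6,8}^-$ are rationally connected.
\end{proposition}
\begin{proof}
For $(g,n)=(4,10)$, let $(Y,H)$ be a smooth quadric surface and $L:=3H$. For $(g,n)=(6,8)$, let $(Y,H)$ be the quintic del Pezzo surface and $L:=2H$. A general canonical curve of genus $g$ belongs to $|L|=\PP^{15}$.

Let $\mathcal B$ be the variety of pairs $(E,M)$, where $E\in|H|$ is smooth and $M$ is a square root of $L|_E$ with $H^0(E,H\otimes M^{-1})=0$. For $g=4$ it is open in $\PP^3$. For $g=6$ it parametrizes plane cubics through four fixed points $q_1,\ldots,q_4$, with a non-trivial point of order two. Writing $\OO_E(1)=\OO_E(q_1+q_2+q_5)$ identifies it birationally with $\SS_{1,5}^+$, which is rational \cite[Corollary 4.25]{Kr}.

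Fix $(E,M)$ and an equation $e$ of $E$. The restriction $H^0(Y,L)\to H^0(E,M^2)$ is onto, with kernel of dimension $k=9$ for $g=4$ and $k=6$ for $g=6$. Choose a splitting $\sigma$ and consider the curves with equation
\[
f=\sigma(s^2)+e\,l,\qquad s\in H^0(E,M),\quad l\in H^0(Y,L-H).
\]
They form an irreducible family of dimension $12$, respectively $10$. Its general member is smooth by Bertini's theorem. The curve $E$ cuts out a cluster on it, because $H^0(E,H\otimes M^{-1})=0$. As $(E,M)$ varies we get a family of dimension $15$, which dominates $|L|$ by Lemma \ref{lem:finite}.

Marking $n$ points on these curves gives an irreducible variety $\mathcal I$ dominating $\SS_{g,n}^-$. It also dominates $\mathcal B\times Y^n$, since a family of dimension at least $n$ of distinct irreducible curves on $Y$ has a member through $n$ general points.

Let $\Omega\subseteq(Y\setminus E)^n$ be the open set where any $k$ of the points impose independent conditions on $|L-H|$, and no curve of $|L|$ is singular at $k+1$ of them. It is non-empty, because no plane sextic is singular at ten general points. Consider the $n$ equations $f(x_i)=0$ on $\{(s,l)\neq0\}\times\Omega$. A relation between their differentials can involve only indices for which $x_i$ is singular on $\{f=0\}$. There are at most $k$ of these, and the corresponding equations are independent in $l$. So the equations define a smooth variety of codimension $n$.

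By generic smoothness, its general fibre over $\Omega$ is smooth of codimension $n$. Eliminating $l$ leaves a smooth complete intersection of $n-k$ quadrics in $|M|$. This is a quadric surface in $\PP^3$ for $g=4$, and a quartic del Pezzo surface in $\PP^4$ for $g=6$. The general fibre of $\mathcal I\to\mathcal B\times Y^n$ is birational to it, so $\mathcal I$ is rationally connected by \cite{GHS}.
\end{proof}

\subsection{Genus $7$}

\begin{proposition}\label{prop:75}
The class $K_{7,5}$ is not pseudo-effective.
\end{proposition}
\begin{proof}
Take a Lefschetz pencil on a general $K3$ surface of genus $7$ and mark five of its base points. This is a covering curve of $\mm_{7,5}$, with $\lambda=8$ and $\delta_0=60$, meeting no other boundary divisor. Its pull-back $R_0$ under $\pi$ is non-negative on all effective divisors. The degree of $\pi$ is $8128$, while $\pi_*\alpha_0=4096\,\delta_0$ and $\pi_*\beta_0=2016\,\delta_0$. Hence
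\[
R_0\cdot L_5=\tfrac{21}2\cdot8\cdot8128-60\bigl(\tfrac{11}8\cdot4096+3\cdot2016\bigr)=-18048 .
\]

Next take a general theta pencil $P$ and a curve $R\subseteq Y_4$ as in Lemma \ref{lem:curves}, of degree $d$ over $P$. Adding a base point of $P$ as the $j$-th marked point gives a curve $R_j$ through a general point of the irreducible divisor $\Theta_j$. The base point is resolved by two blow-ups, and the marked section is the second exceptional curve, of self-intersection $-1$.\footnote{The value $\psi=2$ in the proof of \cite[Theorem 3.7]{FV2} comes from the first exceptional curve, which lies in a fibre.} So $R_j\cdot\omega_j=d$, and we obtain
\[
R_j\cdot\Theta_j=-\tfrac d2,\qquad R_j\cdot\Theta_i=0\ \ (i\neq j),\qquad R_j\cdot L_5=R_j\cdot\partial=0 .
\]
Choose $c_j\geq0$ so that $\gamma:=R_0+\sum c_jR_j$ has degree zero on every $\Theta_j$. The class $\gamma$ is non-negative on all other prime divisors, hence on all pseudo-effective classes. By \eqref{eq:KL}, we have $\gamma\cdot K_{7,5}=R_0\cdot L_5<0$.
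\end{proof}

\subsection{Genus $5$ and nets of quadrics}

\begin{proposition}\label{prop:58}
The class $K_{5,8}$ is not pseudo-effective.
\end{proposition}
\begin{proof}
We construct complete families of canonical curves in $\PP^4$ passing through eight fixed points and having a fixed theta hyperplane $H=\{u_0=0\}$.

The nets of quadrics in $\PP^4$ restricting to a given net $\langle q_1,q_2,q_3\rangle$ on $H$ are the nets $\langle q_i+u_0l_i\rangle$. They form an affine space of dimension $15$. If the base scheme of the $q_i$ is finite, each of these nets defines a curve. If it is also curvilinear, a general one defines a smooth curve.

Let $\cN^\circ$ be the set of nets on $H$ whose base scheme consists of four points of length two, with support spanning $H$. Let $\cN$ be its closure in the Grassmannian, and let $\mathcal E\to\cN$ be the affine bundle just described. The smooth curves on which $H$ cuts out a cluster are dense in $\mathcal E$. So $\mathcal E$ is irreducible of dimension $12+20=32$, and $\dim\cN=17$.

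\smallskip
\emph{Step 1: the nets in $\cN$ whose base scheme is infinite or not curvilinear form a set of dimension at most $15$.} No net in $\cN$ has an isolated reduced base point, this being an open condition. An infinite base locus contains a line, a conic or a twisted cubic. The nets containing a conic or a twisted cubic depend on $14$ and $12$ parameters respectively. Those containing a line form an irreducible variety of dimension $16$, whose general member has isolated reduced base points and so is not in $\cN$.

A net with a finite base scheme that is not curvilinear at $p$ contains a pencil of cones with vertex $p$. These are the cones over a pencil of conics with finite base scheme $\Sigma$. A third generator has the form $ul+c$, where $u(p)\neq0$ and $l,c$ are forms on the plane of the conics. Such nets depend on $3+8+6=17$ parameters. For a net in $\cN$, the linear form $l$ must vanish at every reduced point of $\Sigma$. This imposes at least two conditions when $\Sigma$ is supported at three or four points. The remaining pencils of conics have codimension at least two.

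\smallskip
\emph{Step 2: outside a set of dimension at most $30$, a net in $\mathcal E$ defines either a smooth curve, or an integral one-nodal curve on which $H$ cuts out a cluster.} Over $\cN\setminus\cN^\circ$ this follows from Step 1. Over $\cN^\circ$, a non-reduced curve is singular both on $H$ and away from $H$. The first condition is non-trivial and does not involve the coefficients of $u_0$ in the $l_i$. The second fails for general values of these coefficients. So the non-reduced curves have codimension at least two.

Among all nets in $\PP^4$, those not defining a smooth or an integral one-nodal curve have codimension at least two, since they are avoided by a Lefschetz pencil on a quartic del Pezzo surface. They thus depend on at most $34$ parameters. By Lemma \ref{lem:finite}, the reduced curves among them on which the fixed hyperplane $H$ cuts out a cluster depend on at most $30$.

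\smallskip
\emph{Step 3: adding the points.} Let $\Omega$ be the set of $8$-tuples of points of $\PP^4\setminus H$ in linearly general position. Let $\mathcal V\subseteq\mathcal E\times\Omega$ be the closure of the set of smooth curves with eight points on them. It has dimension $40$ and dominates $\SS_{5,8}^-$. Its fibres over $\Omega$ are projective, since no quadric through the eight points contains $H$.

Call a point of $\mathcal V$ good if its net is as in Step 2 and the marked points are smooth points of the curve. We claim that the other points form a set of dimension at most $38$. Where the base locus is a curve, this follows from Step 2. Nets containing a hyperplane depend on $10$ parameters, and contribute at most $10+24$. Nets containing a quadric surface, a non-degenerate cubic surface, or two planes meeting in a point depend on at most $22$ parameters, and contribute at most $22+16$. In the remaining case the only surface in the base locus is a plane. Such nets depend on $24$ parameters, and the plane contains at most three marked points, giving $24+6+5$. This proves the claim.

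Consequently, a general point of $\mathcal V$ lies on a complete curve $R$ of good points, contained in a fibre over $\Omega$.

\smallskip
\emph{Step 4: intersection numbers.} Let $d>0$ be the Pl\"ucker degree of $R$. By adjunction, the relative dualizing sheaf of the family is $\OO_{\PP^4}(1)$ twisted by the Pl\"ucker bundle. So $R\cdot\lambda=5d$ and $R\cdot\omega_j=d$. The Lefschetz pencil of Step 2 is a line with $40$ singular members, so $R\cdot\delta_0=40d$.

At every point of $R$ the spin bundle $\vartheta$ has, by continuity, a section $s$ with $s^2=u_0$. We claim that $h^0(\vartheta)=1$. On smooth fibres this follows from Clifford's theorem and parity. On a nodal fibre, the product of $s$ with any section $s'$ is a differential vanishing on the support of the cluster. It is therefore a multiple of $u_0$, so $s'$ is a multiple of $s$.

Since $h^0(\vartheta)=1$ and no marked point lies on $H$, the curve $R$ is disjoint from the divisors $\Theta_j$. By \eqref{eq:theta}, we get $R\cdot\alpha_0=28d$, hence $R\cdot\beta_0=6d$. Finally, by \eqref{eq:K},
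\[
R\cdot K_{5,8}=(65-56-18+8)\,d=-d<0 .\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:rc}.} In view of Proposition \ref{prop:eff}(1) and of the forgetful maps, it remains to show that $\SS_{g,r(g)}^-$ is rationally connected for $4\leq g\leq10$. For $g=8,9$ this follows from Theorem \ref{thm:main}, and for $g=4,6$ it is Proposition \ref{prop:46}.

For $g=5,7,10$ we apply Lemma \ref{lem:mmp} with $B=B_0$. This divisor is dominated by $\SS_{4,10}^-$ when $g=5$ and by $\SS_{6,7}^-$ when $g=7$. When $g=10$ it is unirational by Proposition \ref{prop:B0}. So it is rationally connected in each case. The class $K_{g,r(g)}+\beta_0$ is effective by Proposition \ref{prop:eff}(2), whereas $K_{g,r(g)}$ is not pseudo-effective by Propositions \ref{prop:58}, \ref{prop:75} and \ref{prop:101}. \hfill$\Box$

\end{document}
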